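\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\An}{\operatorname{An}}
\newcommand{\ud}{\overline{d}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\Far}{\mathsf{Far}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{A one-sided form of Carleson's $\ve^2$-conjecture}
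\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carleson's $\ve^2$-square function involves the longest arcs of a circle on the two sides of a Jordan curve. We prove that one side is enough. At almost every boundary point where a Jordan domain has upper density less than one, finiteness of the square function of that domain alone gives an inner tangent, and these points form a rectifiable set. Only the amount by which the arc falls short of a half circle needs to be square summable, provided its angle tends to $\pi$ in mean. An example shows that the density hypothesis is sharp. We also prove a one-sided theorem for Borel sets in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring theme of quantitative rectifiability, going back to Jones \cite{Jo} and to David and Semmes \cite{DS}, is that tangents exist where some measure of non-flatness is square summable over the scales. Carleson's $\ve$-coefficient is such a measure for a planar curve, and it looks at both complementary domains. Here we show that summability is needed for only one of the domains, and for deviations of only one sign.

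For an open set $\Omega\subset\R^2$, let $\theta(x,r)=\theta_\Omega(x,r)\in[0,2\pi]$ be the angle of the longest open arc of the circle $\partial B(x,r)$ that lies in $\Omega$. With $\Omega^+=\Omega$ and $\Omega^-=\R^2\setminus\overline\Omega$, Carleson's coefficient is
$$\ve(x,r)=\max\big(|\pi-\theta_{\Omega^+}(x,r)|,\ |\pi-\theta_{\Omega^-}(x,r)|\big).$$
Let $\Omega$ be a Jordan domain or a two-sided corkscrew open set. Jaye, Tolsa and Villa \cite{JTV} proved that the points of $\partial\Omega$ with $\int_0^1\ve(x,r)^2\,dr/r<\infty$ form a rectifiable set, and that $\HH^1$-almost all of them are tangent points. The converse was known \cite{BCGJ,BJ}, so this settled Carleson's $\ve^2$-conjecture \cite{Bi}.

We discard $\Omega^-$ and consider the \emph{deficit}
$$\delta(x,r)=\big(\pi-\theta(x,r)\big)_+.$$
Write $\ud_\Omega(x)=\limsup_{r\to0}|\Omega\cap B(x,r)|/|B(x,r)|$ for the upper Lebesgue density. A point $x\in\partial\Omega$ is an \emph{inner tangent point} if there is a unit vector $u$ such that, for every $a\in(0,1)$ and some $r=r(a)>0$,
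$$\{y\in B(x,r):(y-x)\cdot u>a|y-x|\}\subset\Omega.$$
Our main result applies to every Jordan domain and every simply connected domain.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^2$ be open, and suppose that the components of $\R^2\setminus\Omega$ have diameters bounded away from zero. For $\HH^1$-almost every $x\in\partial\Omega$ with $\ud_\Omega(x)<1$, the point $x$ is an inner tangent point if and only if
\begin{equation}\label{e:D}
\int_0^1\delta(x,r)^2\,\frac{dr}r<\infty
\end{equation}
and
\begin{equation}\label{e:Q}
\lim_{r\to0}\frac1r\int_0^r|\pi-\theta(x,s)|\,ds=0.
\end{equation}
In particular, the set of $x\in\partial\Omega$ such that $\ud_\Omega(x)<1$ and
\begin{equation}\label{e:one}
\int_0^1|\pi-\theta(x,r)|^2\,\frac{dr}r<\infty
\end{equation}
is rectifiable, and $\HH^1$-almost all of its points are inner tangent points.
\end{theorem}

The condition $\ud_\Omega(x)<1$ is automatic when the complement of $\Omega$ has corkscrew balls, as for quasidiscs. In general it cannot be dropped, nor replaced by a lower bound on the density of the complement that tends to zero, however slowly.

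\begin{theorem}\label{t:example}
Let $\kappa(r)>0$ tend to $0$ as $r\to0$. There are a bounded Jordan domain $\Omega$ and a set $G\subset\partial\Omega$ of non-$\sigma$-finite length such that every $x\in G$ satisfies \eqref{e:one}, and $|B(x,r)\setminus\Omega|\ge\kappa(r)r^2$ for all small $r$.
\end{theorem}

If the upper density is at most $1/2$, no topological assumption is needed and the dimension is arbitrary. For a Borel set $\Omega\subset\R^{n+1}$ put
$$\delta_n(x,r)=\frac1{r^n}\inf_{|u|=1}\HH^n\big(\{y\in\partial B(x,r):(y-x)\cdot u>0\}\setminus\Omega\big).$$
For planar open sets, $\delta_1\le\delta$. Call $x$ an \emph{$L^1$ tangent point} if $(\Omega-x)/r$ converges in $L^1_{\rm loc}$, as $r\to0$, to a half-space whose boundary contains $0$.

\begin{theorem}\label{t:borel}
Let $n\ge1$ and let $\Omega\subset\R^{n+1}$ be a Borel set. The set of $x$ such that $\ud_\Omega(x)\le1/2$ and $\int_0^1\delta_n(x,r)^2\,dr/r<\infty$ is $n$-rectifiable, and $\HH^n$-almost all of its points are $L^1$ tangent points.
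\end{theorem}

These results strengthen the theorem of \cite{JTV} in both of its cases.

\begin{coro}\label{c:main}
Let $\Omega$ be a Jordan domain or a two-sided corkscrew open set. Up to a set of zero length, $x\in\partial\Omega$ is a tangent point if and only if \eqref{e:D} holds and $\ve(x,r)\to0$ as $r\to0$.
\end{coro}

The closest work after \cite{JTV} is that of Fleschler, Tolsa and Villa \cite{FTV}. Their Theorem A gives rectifiability when two disjoint Borel sets in $\R^{n+1}$ contain opposite hemispheres of $\partial B(x,r)$, up to a square summable error. This hypothesis forces both sets to have density $1/2$ at $x$, so Theorem \ref{t:borel} contains that result and removes the rate for one of the sets. The same paper characterizes tangent points by a two-sided spectral square function. Quantitative and higher regularity results, also two-sided, appear in \cite{Ca,CTV,TW}; see \cite{To} for a survey. We do not know whether the constant $1/2$ in Theorem \ref{t:borel} can be raised, or whether Theorem \ref{t:main} holds for all two-sided corkscrew sets.

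We keep the plan of \cite{JTV}: flatness is obtained by compactness, and is then upgraded by a stopping time construction in the manner of David and Semmes \cite{DS} and L\'eger \cite{Le}. The idea of playing circles with different centres against each other also comes from \cite{JTV}. Central symmetry as a source of flatness appears in \cite{DS}, and the link between arcs and second differences is used in \cite{TW}.

The smooth square functions on which \cite{JTV,FTV} rely are not controlled by our hypotheses, because $\Omega$ may occupy much of the circle outside its longest arc. We replace them by two tools. The first is a rigidity statement for closed sets that leave free arcs of angle exactly $\pi$ (Lemma \ref{l:rigid}). The second bounds the energy of a Lipschitz function by the positive part of its second differences, even after a fixed proportion of them is discarded at each location and scale (Lemma \ref{l:second}).

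\section{Preliminaries}

\subsection{Notation}
Balls are open, $S(x,r)=\partial B(x,r)$, and $U_r(F)$ is the open $r$-neighbourhood of $F$. Lebesgue measure is written $|\cdot|$, and $\omega_n$ is the volume of the unit ball of $\R^n$. A cube $Q$ has side length $\ell(Q)$, and $\lambda Q$ is its concentric dilate. A set is $n$-rectifiable if countably many Lipschitz graphs cover it up to an $\HH^n$-null set. Throughout, $K$ denotes the complement of $\Omega$.

An open set is \emph{two-sided corkscrew} if each small ball $B(x,r)$ centred on its boundary contains balls of radius $cr$ in both $\Omega^+$ and $\Omega^-$. A \emph{tangent point} is an inner tangent point for both $\Omega^+$ and $\Omega^-$.

\subsection{Thick sets and free arcs}
A closed set $K\subset\R^2$ is \emph{$\rho$-thick} if each $p\in K$ lies in a continuum $C(p,\rho)\subset K\cap\overline{B(p,\rho)}$ that meets $S(p,\rho)$. By the boundary bumping theorem, this property passes to smaller $\rho$, and the set $K$ in Theorem \ref{t:main} has it for some $\rho>0$. It is preserved by local Hausdorff limits.

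A set is \emph{free} if it misses $K$. Half circles are open arcs. The angle $\theta(x,r)$ of the longest free arc is lower semicontinuous in $(K,x,r)$, because a compact free arc stays free under small perturbations.

\subsection{Lipschitz graphs}
We use two classical estimates. Let $\Gamma\subset\R^2$ be a Lipschitz graph, and let $r\beta_\Gamma(x,r)$ be the width of the thinnest strip containing $\Gamma\cap B(x,r)$. By Jones' theorem \cite{Jo}, $\int_0^1\beta_\Gamma(x,r)^2\,dr/r<\infty$ for almost every $x\in\Gamma$. By Dorronsoro's theorem \cite{Do}, there is $q=q(n)>2$ such that every $A\in W^{1,2}(\R^n)$ satisfies
\begin{equation}\label{e:dor}
\sum_{Q\text{ dyadic}}\frac{|Q|}{\ell(Q)^2}\inf_{a\text{ affine}}\Big(\frac1{|Q|}\int_{5Q}|A-a|^q\Big)^{2/q}\lesssim\|\nabla A\|_2^2 .
\end{equation}

\subsection{Tangents}
The $L^1$ tangent points of a Borel set are covered by countably many Lipschitz graphs \cite{DN}. The next lemma contains the easy half of Theorem \ref{t:main}.

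\begin{lemma}\label{l:easy}
The inner tangent points of any open set $\Omega\subset\R^2$ are covered by countably many Lipschitz graphs, and \eqref{e:D} and \eqref{e:Q} hold at $\HH^1$-almost all of them.
\end{lemma}

\begin{proof}
They are covered by countably many compact sets $F\subset K$ with the following property. For some unit vector $u$ and some $\rho>10\diam F$, the cone $\{y:(y-x)\cdot u>|y-x|/20\}$ is free inside $B(x,\rho)$ for all $x\in F$. The union of these cones is the region above a graph $\Gamma\supset F$ of slope at most $1/10$, and this region is free within distance $\rho/2$ of $F$.

For $x\in F$ and $r<\rho/2$, the circle $S(x,r)$ meets $\Gamma$ in two points. They bound arcs of angles $\pi+O(\beta_\Gamma(x,2r))$, one of which is free. So $\delta(x,r)\lesssim\beta_\Gamma(x,2r)$, and \eqref{e:D} holds almost everywhere on $F$. If both points lie in $F$, then $|\pi-\theta(x,r)|\lesssim\beta_\Gamma(x,2r)$. This gives \eqref{e:Q} at each density point of $F$ in $\Gamma$ where $\Gamma$ has a tangent line.
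\end{proof}

\section{The two main lemmas and the proof of the main theorems}

We treat Theorems \ref{t:main} and \ref{t:borel} together.

\begin{definition}
A compact set $E\subset\R^{n+1}$ is \emph{good} if $\HH^n(E)>0$, if $\HH^n(E\cap B(z,r))\le Cr^n$ for all $z$ and $r$, and if one of the following holds.
\begin{itemize}
\item \emph{Planar case.} Here $n=1$, $\Omega$ is as in Theorem \ref{t:main}, $E\subset\partial\Omega$, and \eqref{e:Q} holds uniformly on $E$. Moreover, for some $\kappa\in(0,1]$ and $r_0>0$,
\begin{equation}\label{e:kappa}
|K\cap B(x,r)|\ge\kappa r^2\qquad(x\in E,\ 0<r<r_0).
\end{equation}
\item \emph{Borel case.} Here $\Omega$ is a Borel set and, uniformly for $x\in E$ as $r\to0$, we have $\frac1r\int_0^r\delta_n(x,s)\,ds\to0$ and $|\Omega\cap B(x,r)|\le(\frac12+o(1))|B(x,r)|$. In this case we write $\delta$ for $\delta_n$.
\end{itemize}
\end{definition}

To a good set we attach the measure $\mu=c\,\HH^n|_E$, with $c$ chosen so that
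\begin{equation}\label{e:norm}
\limsup_{r\to0}\ \sup_{z\in\R^{n+1}}\frac{\mu(B(z,r))}{\omega_nr^n}=1 .
\end{equation}
This is possible because $E$ has positive upper $n$-density almost everywhere \cite[Chapter 6]{Ma}. Given arbitrary points $z_j$ and radii $r_j\to0$, let $E_j,\Omega_j,K_j$ be the images of $E,\Omega,K$ under $y\mapsto(y-z_j)/r_j$, and let $\mu_j=c\,\HH^n|_{E_j}$. A weak limit $\mu_\infty$ of such measures is a \emph{blow-up}. Every such sequence has a convergent subsequence, and $\mu_\infty(B(z,r))\le\omega_nr^n$ for all balls. Hence $\mu_\infty\ll\HH^n$, and $\mu_\infty\le\HH^n|_L$ whenever $\mu_\infty$ is supported on a hyperplane $L$.

Part I proves the first main lemma, which uses no square function.

\begin{mlemma}\label{ml:1}
Let $E$ be a good set.
\begin{enumerate}
\item[(a)] Every blow-up of $\mu$ is supported on a hyperplane.
\item[(b)] If $E$ lies in a $C^1$ hypersurface, then almost every point of $E$ is an inner tangent point in the planar case, and an $L^1$ tangent point in the Borel case.
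\end{enumerate}
\end{mlemma}

Part II proves the second.

\begin{mlemma}\label{ml:2}
Let $E$ be a good set such that
\begin{equation}\label{e:unif}
\lim_{s\to0}\ \sup_{x\in E}\int_0^s\delta(x,r)^2\,\frac{dr}r=0.
\end{equation}
Then some Lipschitz graph has positive $\mu$-measure.
\end{mlemma}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:borel}]
Let $G$ be the set of $x\in\partial\Omega$ that satisfy $\ud_\Omega(x)<1$, \eqref{e:D} and \eqref{e:Q}, or else the set in Theorem \ref{t:borel}. It is a Borel set. A Borel set of positive $\HH^n$-measure has a compact subset of positive finite measure \cite{Da}. So by the upper density theorem, Egorov's theorem and the Cauchy--Schwarz inequality, each Borel subset of $G$ of positive measure contains a good set satisfying \eqref{e:unif}.

Let $\mathcal N$ be a countable union of Lipschitz graphs containing all the inner tangent points, or all the $L^1$ tangent points. Suppose that $\HH^n(G\setminus\mathcal N)>0$. By Main Lemma \ref{ml:2}, $G\setminus\mathcal N$ contains a good set lying in a Lipschitz graph, and therefore one lying in a $C^1$ hypersurface. This contradicts Main Lemma \ref{ml:1}(b). Thus $G$ is rectifiable. Up to a null set it is then a countable union of good sets lying in $C^1$ hypersurfaces, and Main Lemma \ref{ml:1}(b) gives the tangents.

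The converse in Theorem \ref{t:main} is Lemma \ref{l:easy}. Finally, \eqref{e:one} implies both \eqref{e:D} and \eqref{e:Q}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
At a tangent point $\ve(x,r)\to0$, and \eqref{e:D} holds at almost all tangent points by Lemma \ref{l:easy}. Conversely, let $G$ be the set where both conditions hold. On $G$, each of $\Omega^\pm$ has density $1/2$ and satisfies \eqref{e:Q}.

For a Jordan domain, Theorem \ref{t:main} shows that $G$ is rectifiable and gives inner tangents for $\Omega^+$ almost everywhere on $G$. Up to a null set, $G$ is then a countable union of good sets for $\Omega^-$ lying in $C^1$ curves. Main Lemma \ref{ml:1}(b) gives inner tangents for $\Omega^-$.

For a two-sided corkscrew set, almost every $x\in G$ is an $L^1$ tangent point by Theorem \ref{t:borel}. Let $u$ be the normal of the limiting half-plane. Boundary points $y\to x$ with $|(y-x)\cdot u|>a|y-x|$ would give balls of radius comparable to $|y-x|$ in both $\Omega^+$ and $\Omega^-$, close to $y$ and on the same side of $x+u^\perp$. This contradicts the $L^1$ convergence. So the two cones miss $\partial\Omega$ near $x$, and by the $L^1$ convergence one lies in $\Omega^+$ and the other in $\Omega^-$.
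\end{proof}

\part*{Part I: Flatness of blow-ups}

\section{The case of Borel sets}

\begin{lemma}\label{l:borel}
In the Borel case, suppose that $\mu_j\to\mu_\infty\ne0$. Along a subsequence, $\Omega_j$ converges in $L^1_{\rm loc}$ to a half-space, and $E_j$ converges locally to a subset of its boundary.
\end{lemma}

\begin{proof}
We may assume that $E_j\to E_\infty$ locally. Then $\supp\mu_\infty\subset E_\infty$, so $\HH^n(E_\infty)>0$. Put $f_j=\mathbf 1_{\Omega_j}-\mathbf 1_{K_j}$, and let $x_j\in E_j$ converge to $x$. Choose measurably a nearly optimal hemisphere in each sphere about $x_j$. Their union fills half of each ball $B(x_j,R)$, and lies in $\Omega_j$ up to volume $o(1)$ in that ball. By the density hypothesis, $f_j-h_j\to0$ in $L^1_{\rm loc}$, where $h_j=1$ on this union and $h_j=-1$ elsewhere.

It follows that a rotation $O$ about $x_j$ with $|O-I|\le s$ changes $f_j$ by at most $C_Rs+o(1)$ in $L^1(B(0,R))$. The same holds for points $x_j'\in E_j$ that converge to some $x'\ne x$. Rotating by $O$ about $x_j$ and then by $O^{-1}$ about $x_j'$ is the translation by $(O^{-1}-I)(x_j-x_j')$. These vectors fill a spherical cap $\Sigma$. As $\Sigma+\Sigma$ has interior, $\Sigma+\Sigma-\Sigma-\Sigma$ contains a ball $B(0,c(s))$ for all large $j$. Hence
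$$\limsup_{j\to\infty}\ \sup_{|v|<c(s)}\|f_j(\cdot+v)-f_j\|_{L^1(B(0,R))}\lesssim_R s .$$
By the Kolmogorov--Riesz theorem, a subsequence converges in $L^1_{\rm loc}$ to some $f$.

For each $x\in E_\infty$ and almost every $r$, the function $f$ equals $1$ on a hemisphere of $S(x,r)$ and $-1$ on the opposite one. So $f$ is odd about every point of $E_\infty$, and its group of periods contains $2(E_\infty-E_\infty)$. This group is closed, hence a countable union of translates of a subspace. The subspace has dimension at least $n$, because $\HH^n(E_\infty)>0$. After a rotation, $f$ depends on $y_{n+1}$ only. The hemispheres then have poles $\pm e_{n+1}$, so $f(y)=\pm\operatorname{sign}(y_{n+1}-x_{n+1})$. This holds for every $x\in E_\infty$.
\end{proof}

\begin{proof}[Proof of Main Lemma \ref{ml:1} in the Borel case]
Part (a) follows from Lemma \ref{l:borel}. For (b), let $x$ be a density point of $E$ in the hypersurface. By the lemma, the sets $(\Omega-x)/r$ are precompact as $r\to0$, and each limit is one of the two half-spaces bounded by the tangent plane. These sets depend continuously on $r$, so only one limit occurs.
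\end{proof}

\section{Circles that pass close to a thick set}

A circle can come very near a thick set and still miss it, for instance by running between the teeth of a comb. We show that this is rare once the centre varies.

Fix $\Lambda\ge1$; constants in this section may depend on it. Let $K$ be $1$-thick, and let $\nu$ be a measure on $B(0,\Lambda)$ with $\nu(B(z,s))\le\Lambda s$ for all $z$ and $s$. Let $0<d\le\rho\le1$. For $x,y\in B(0,\Lambda)$, we say that $(x,y)$ \emph{slips}, with parameters $(d,\rho)$, if
$$\dist(y,K)\le d\quad\text{and}\quad S(x,|y-x|)\cap\overline{B(y,4\rho)}\ \text{ is free}.$$

\begin{lemma}\label{l:slip}
\begin{enumerate}
\item[(a)] Let $\Gamma\subset B(0,\Lambda)$ be a piece of a graph of slope at most $1$. Let $s(x)$ be the measure of the set of radii $|y-x|$ such that $y\in\Gamma$ and $(x,y)$ slips. Then $\nu\{s>t\}\lesssim d/(t\rho)^2$ for all $t>0$.
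\item[(b)] The set of $(x,r)$ such that $r\ge10\rho$ and $(x,y)$ slips for some $y\in S(x,r)$ has $(\nu\times dr)$-measure at most $C(\rho)\,d^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To each $y\in B(0,\Lambda)$ with $\dist(y,K)\le d$, assign a point $p\in K$ with $|p-y|\le2d$, and put $C_y=C(p,\rho)$. We do this in a Borel way with finitely many points $p$. For $w>0$, let $X_y$ be the set of $x\in B(0,\Lambda)$ for which the interval $\{|z-x|:z\in C_y\}$ has length at most $w$. We claim that
\begin{equation}\label{e:sag}
\nu(X_y)\lesssim\diam X_y\lesssim w/\rho^2 .
\end{equation}
We may assume that $w\ll\rho^2$. Let $x,x'\in X_y$ be distinct. The affine function $|z-x|^2-|z-x'|^2$ has gradient $2(x'-x)$ and oscillation $O(w)$ on $C_y$. So $C_y$ lies in a strip of width $O(w/|x-x'|)$. On the other hand, $C_y$ has points at distances $0$, $\rho/2$ and $\rho$ from $p$. They are within $w$ of three points of $S(x,|p-x|)$ with mutual distances at least $\rho/4$. Each altitude of an inscribed triangle is the product of two sides divided by the diameter of the circle, so this triangle has width $\gtrsim\rho^2$. Hence $\rho^2\lesssim w/|x-x'|$, which proves \eqref{e:sag}.

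Next, let $Y$ have diameter at most $\rho$. We claim that, for every $x$,
\begin{equation}\label{e:count}
\big|\{|y-x|:\ y\in Y,\ (x,y)\text{ slips},\ x\notin X_y\}\big|\lesssim\rho d/w .
\end{equation}
Let $U$ be the union of the intervals $\{|z-x|:z\in C_y\}$ over these $y$. It has diameter $O(\rho)$ and its components are longer than $w$, so there are $O(\rho/w)$ of them. Each radius $|y-x|$ in \eqref{e:count} is within $2d$ of $U$. It is not in $U$, since all the continua involved lie in $\overline{B(y,4\rho)}$. This proves \eqref{e:count}.

For (a), cover $\Gamma$ by $O(1/\rho)$ sets $Y$. Then
$$s(x)\le Cd/w+\HH^1\{y\in\Gamma:x\in X_y\}.$$
By \eqref{e:sag}, the $\nu$-integral of the last term is $O(w/\rho^2)$. Take $w=2Cd/t$ and apply Chebyshev's inequality.

For (b), let constants depend on $\rho$, and take $w=\sqrt d$; we may assume that $w\ll\rho$. By \eqref{e:sag} and \eqref{e:count}, the slipping pairs have $(\nu\times\text{area})$-measure $O(\sqrt d)$. Also, the pairs $(x,r)$ that come from a slipping pair with $x\notin X_y$ have measure $O(\sqrt d)$. Suppose instead that $(x,y)$ slips and $x\in X_y$. Then $C_y$ stays within $3w$ of $S(x,r)$. Its radial projection on that circle is an arc of length at least $\rho/2$, and $(x,y')$ slips with parameters $(3w,\rho/2)$ for each $y'$ in that arc. The area bound for these parameters, with $\Lambda+2$ in place of $\Lambda$, shows that such $(x,r)$ have measure $O(\sqrt w)$.
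\end{proof}

\section{A rigidity property of free half circles}

\begin{lemma}\label{l:rigid}
Let $K\subset\R^2$ be $\rho$-thick for all $\rho$. Let $X$ be the set of $x$ such that $\theta(x,r)=\pi$ for almost every $r>0$. Then $\HH^1$-almost every $x\in X$ lies on a line contained in $K$.
\end{lemma}

\begin{proof}
For $x\in X$, call $r$ \emph{exact} if $\theta(x,r)=\pi$. Then $S(x,r)$ contains a free half circle with endpoints in $K$, and any other free half circle in $S(x,r)$ is the opposite one. Let $\Delta_x(r)$ be the line through these endpoints. We shall show that, for almost every $x$, it does not depend on $r$.

\smallskip
\emph{Step 1: leaves.} For a nondegenerate closed interval $P$ of angles, put $T(x,r)=\{x+re^{i\vp}:\vp\in P\}$. Say that $x$ has a \emph{leaf} if, for some $P$ and $r>0$, the arc $T(x,r)$ lies in $K$, while $T(x,r+\sigma_k)$ is free for some sequence $\sigma_k\to0$. We claim that the points with a leaf form an $\HH^1$-null set.

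It suffices to fix $P$ with rational endpoints and length less than $1$. Let $Z\subset\R^3$ be the set of corresponding pairs $(x,r)$. Suppose that $(x,r)$ and $(x_k,r_k)$ lie in $Z$, and that
$$(x_k-x,\ r_k-r)=s_k\big((v,\lambda)+o(1)\big),\qquad 0\ne s_k\to0,\quad v\ne0 .$$
The point $x_k+r_ke^{i\vp}$ is at distance $r+s_k(g(\vp)+o(1))$ from $x$, where $g(\vp)=\lambda+v\cdot e^{i\vp}$ is not constant. Since $T(x_k,r_k)\subset K$, for each interior point $m$ of $g(P)$ there is $c>0$ such that
\begin{equation}\label{e:leaf}
T(x,r+\sigma)\cap K\ne\varnothing\quad\text{when $|\sigma/s_k-m|<c$ and $k$ is large.}
\end{equation}
For $m=0$ this contradicts $(x,r)\in Z$. So no limit direction of secants of $Z$ at $(x,r)$ lies in the plane $\{(v,\lambda):\int_Pg=0\}$. Thus near each of its points $Z$ avoids a conical neighbourhood of this plane, and $Z$ is covered by countably many Lipschitz curves $\gamma$ \cite[Lemma 15.13]{Ma}.

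Almost every $t\in\gamma^{-1}(Z)$ is a point of outer density of $\gamma^{-1}(Z)$ at which $\gamma'(t)=(v,\lambda)$ exists. Suppose that $v\ne0$, and pick $m\ne0$ interior to $g(P)$. There are $t_k\in\gamma^{-1}(Z)$ with $s_k:=t_k-t=(1+o(1))\sigma_k/m$. Then \eqref{e:leaf} contradicts the freeness of $T(x,r+\sigma_k)$. So $v=0$ almost everywhere on $\gamma^{-1}(Z)$, and the projection of $Z$ to the $x$-plane is null by the area formula. We remove the points with a leaf from $X$.

\smallskip
\emph{Step 2: trapping.} Let $x\in X$. Suppose that free half circles $I_k\subset S(x,r_k)$ with $r_k<r$ converge to a half circle $I\subset S(x,r)$. We claim that no $p\in I$ is a limit of points $p_i\in K\cap B(x,r)$.

Otherwise, fix $\rho$ much smaller than the distance from $p$ to the ends of $I$. The continua $C(p_i,\rho)$ cannot cross the arcs $I_k$. So they lie in $B(x,r)$ and, for each large $k$, they lie outside $B(x,r_k)$ once $i$ is large. A Hausdorff limit of them is a nondegenerate subarc of $I$ contained in $K$, which is a leaf. In the same way, if $r_k>r$, no $p\in I$ is a limit of points of $K\setminus\overline{B(x,r)}$.

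\smallskip
\emph{Step 3: jumps.} For $x\in X$ and $r>0$, the limits $\Delta_x(r-)$ and $\Delta_x(r+)$ along exact radii exist. Indeed, if two limiting half circles from the same side had different diameters, an endpoint of one would lie in the other, contrary to Step 2. Both limit lines meet $S(x,r)$ in points of $K$, so both equal $\Delta_x(r)$ when $r$ is exact. Call $r$ a \emph{jump} if they differ, and otherwise let $\Delta_x(r)$ be their common value.

At a jump, let $I_-$ and $I_+$ be limiting half circles from inside and from outside. Let $p\in I_-$ be an endpoint of $I_+$, and let $q\in I_+$ be an endpoint of $I_-$. By Step 2 there are closed discs $B\ni p$ and $B'\ni q$, with rational centres and radii, such that $x$ belongs to
$$Y(B,B')=\Big\{x':\ \min_{z\in K\cap B}|z-x'|=\max_{z\in K\cap B'}|z-x'|\Big\}.$$
Every $x'$ in this set satisfies $|q-x'|\le|p-x'|$. So $x$ lies on the boundary of the closed convex hull of $Y(B,B')$, and the perpendicular bisector of $p$ and $q$ is a supporting line at $x$. The reflection in this bisector exchanges $\Delta_x(r-)$ and $\Delta_x(r+)$.

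\smallskip
\emph{Step 4: clear intervals.} Let $J$ be an open interval of radii without jumps for $x$, and put $\An(x,J)=\{y:|y-x|\in J\}$. The set
$$\Gamma_x=\bigcup_{r\in J}\Delta_x(r)\cap S(x,r)\subset K$$
is symmetric about $x$. It consists of two disjoint simple arcs, which cut $\An(x,J)$ into two connected open halves. Call $J$ \emph{clear} for $x$ if one half is free. For this it is enough that the half circles of that half be free for a dense set of radii. Indeed, a small continuum of $K$ in that half would then be confined to one circle, and would give a leaf. Since exact radii are dense, every interval without jumps contains a clear interval.

For a rational interval $J$ and a rational point $z$, let $Y(J,z)$ be the set of $x\in X$ for which $J$ is clear and $z$ lies in a free half $V_x$. Let $x$ be a non-isolated point of this set. Take intervals $J'\Subset J''\Subset J$ containing $|z-x|$, and let $x'\in Y(J,z)$ be close to $x$. The set $V_x\cap\An(x,J')$ is connected and free, contains $z$, and lies in $\An(x',J)$. So it lies in $V_{x'}$. Likewise $V_{x'}\cap\An(x',J'')\subset V_x$. Hence $V_x=V_{x'}$ in $\An(x,J')$, and therefore $\Gamma_x=\Gamma_{x'}$ there.

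Composing the two central symmetries, we find that $\Gamma_x$ is invariant under translation by $\pm2(x'-x)$ in a slightly smaller annulus. Let $x'\to x$ with limiting direction $e$, and iterate these translations. Each point of $\Gamma_x$ is then the centre of a segment in $\Gamma_x$ parallel to $e$. So the two arcs of $\Gamma_x$ are segments parallel to $e$. The invariance now forces $x'\in x+\R e$ for all $x'\in Y(J,z)$ near $x$. Thus countably many of these lines cover the non-isolated points of $Y(J,z)$.

Let $\mathcal C$ be the countable family formed by these lines, for all $J$ and $z$, and the convex curves of Step 3. It covers $X$ up to a countable set. Two rectifiable curves have the same tangent at almost every common point, and a planar convex set has a unique supporting line at all but countably many boundary points. So for almost every $x\in X$ there is a line $L_x\ni x$ with these properties.
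\begin{enumerate}
\item[(i)] At each jump, the reflection in $L_x$ exchanges $\Delta_x(r-)$ and $\Delta_x(r+)$.
\item[(ii)] Over each clear interval, $\Gamma_x$ consists of two segments parallel to $L_x$. If there is a clear interval, then $L_x\in\mathcal C$.
\end{enumerate}
For a rational interval $J$ and a line $L\in\mathcal C$, let $X(J,L)$ be the set of points of $X\cap L$ with no jump in $J$. Discarding another null set, we also have:
\begin{enumerate}
\item[(iii)] If $x\in X(J,L)$, then $x$ is a density point of $\overline{X(J,L)}$ in $L$.
\end{enumerate}
Fix such an $x$. We may assume that $x=0$ and that $L_x$ is the real axis. Let $h(r)\in[0,r]$ be the distance from the points of $\Delta_0(r\pm)\cap S(0,r)$ to this axis. By (i), $h$ is well defined and continuous on $(0,\infty)$.

\smallskip
\emph{Step 5: if a rational interval $J$ has no jumps, then $h$ is locally constant on $J\cap\{h(r)<r\}$.} Let $\Sigma$ be the set of radii in $J$ that lie in no clear interval. By (ii), $h$ is locally constant on $J\setminus\Sigma$.

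Let $r_0\in\Sigma$ with $h(r_0)<r_0$, and let $\pm y_0$ be the points of $\Gamma_0$ on $S(0,r_0)$. Let $t\in X(J,\R)$ with $|t|<c$, where $c$ depends only on $\dist(r_0,\partial J)$. Each of the two arcs of $\Gamma_t$ crosses a thin annulus around $S(0,r_0)$. Suppose that one of them misses $\pm y_0$. Then it crosses a thinner annulus inside one of the halves determined by $\Gamma_0$. The other half then contains the free half circle for every exact radius near $r_0$, so $r_0\notin\Sigma$, a contradiction. As the two arcs are disjoint, $\Gamma_t$ contains both $y_0$ and $-y_0$. By its symmetry, $\pm y_0+2t\in K$.

Since $K$ is closed, (iii) gives a symmetric set $F\subset\R$, of density one at $0$, such that $\pm(y_0+2t)\in K$ for all $t\in F$. If $r=|y_0+2t|$ is exact, these two antipodal points must be the ends of the free half circle, and so $h(r)=h(r_0)$. The map $t\mapsto|y_0+2t|$ has nonzero derivative at $0$, because $h(r_0)<r_0$.

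The same set $F$ works for all $r_1\in\Sigma$ near $r_0$. So there is $s>0$ such that, for all these $r_1$, we have $h=h(r_1)$ on nine tenths of $(r_1-s,r_1+s)$. Hence $h(r_1)=h(r_0)$ for $r_1\in\Sigma$ close to $r_0$. Thus $h$ takes countably many values on $J\cap\{h(r)<r\}$. Being continuous, it is locally constant there.

\smallskip
\emph{Step 6: conclusion.} Let $U=\{r:0<h(r)<r\}$. By (i), the sizes of the jumps are locally bounded below in $U$. Since one-sided limits exist, the jumps form a locally finite subset of $U$. By Step 5 and continuity, $h$ is constant on each component of $U$. Each component therefore has the form $(a,\infty)$, with $h(a)=a$.

So if $h\not\equiv0$, there is $a>0$ with $h(a)=a$. Then $U$ misses $(0,a]$, and continuity gives $h(r)=r$ on $(0,a]$. This interval has no jumps, so it contains a clear interval, on which $h$ is constant by (ii). This is absurd. Hence $h\equiv0$, which means that $L_x\subset K$.
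\end{proof}

\section{The planar case}

Let $E$ be good in the planar case. Let $u(x,r)$ be the unit vector pointing from $x$ to the midpoint of a longest free arc of $S(x,r)$, chosen in a Borel way.

Suppose that $\mu_j\to\mu_\infty\ne0$. We write $\theta_j$ and $u_j$ for the quantities associated with $K_j$. Passing to a subsequence, we may assume that $K_j\to K_\infty$ locally. We may also assume that the images $\Pi_j$ of $\mu_j\times dr$ under $(x,r)\mapsto(x,r,u_j(x,r))$ converge weakly to a measure $\Pi$. The marginal of $\Pi$ in $(x,r)$ is $\mu_\infty\times dr$. The set $K_\infty$ is $\rho$-thick for all $\rho$. Area is upper semicontinuous under Hausdorff limits of compact sets, so
\begin{equation}\label{e:kinf}
|K_\infty\cap B(x,r)|\ge\kappa r^2\qquad(x\in\supp\mu_\infty,\ r>0).
\end{equation}

\begin{lemma}\label{l:blow}
For $\Pi$-almost every $(x,r,u)$, the half circle of $S(x,r)$ with midpoint $x+ru$ misses $K_\infty$. Moreover, $\mu_\infty$ is supported on a line contained in $K_\infty$.
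\end{lemma}

\begin{proof}
Fix $t>0$ and $\Lambda>1$, and work in the open region $|x|<\Lambda$, $1/\Lambda<r<\Lambda$. Take $\rho\ll t/\Lambda$ and $d\le\rho$. By \eqref{e:Q} and Lemma \ref{l:slip}(b), outside a set of $(\mu_j\times dr)$-measure $Cd^{1/4}+o(1)$ we have $\theta_j(x,r)>\pi-t/2$, and no pair $(x,y)$ with $y\in S(x,r)$ slips. For such $(x,r)$, the closed arc of angle $\pi-t$ with midpoint $x+ru_j$ is at distance at least $d$ from $K_j$. For large $j$ it is at distance at least $d/2$ from $K_\infty$. This is a closed condition on $(x,r,u)$, so it fails on a set of $\Pi$-measure at most $Cd^{1/4}$. Letting $d\to0$, then $t\to0$ and $\Lambda\to\infty$, gives the first assertion.

In particular $\theta_\infty\ge\pi$ almost everywhere for $\mu_\infty\times dr$. If $x\in\supp\mu_\infty$ and $E_j\ni x_j\to x$, then lower semicontinuity and \eqref{e:Q} give $\theta_\infty(x,r)\le\liminf\theta_j(x_j,r)\le\pi$ for almost every $r$. By Lemma \ref{l:rigid}, $\mu_\infty$-almost every $x$ lies on a line $L_x\subset K_\infty$ and has $\theta_\infty(x,r)=\pi$ for almost every $r$.

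Let $x,x'$ be two such points, and suppose that $L_x\ne L_{x'}$. If the lines cross, large circles about $x$ meet $L_{x'}$ on both sides of $L_x$, so they contain no free half circle. If the lines are parallel, almost every large half circle about $x$ on the side away from $L_{x'}$ is free, and likewise for $x'$. Then $|K_\infty\cap B(x,r)|=O(r)$ as $r\to\infty$, contrary to \eqref{e:kinf}. So all the lines coincide.
\end{proof}

This proves Main Lemma \ref{ml:1}(a). Next we show that $K$ lies on one side of $E$ wherever $\mu$ has nearly maximal density.

\begin{lemma}\label{l:side}
For each $\tau>0$ there is $\sigma>0$ with the following property. If $r<\sigma$ and $\mu(B(z,r))\ge2(1-\sigma)r$, then there is a unit vector $u$ such that
\begin{enumerate}
\item[(a)] $K\cap B(z,r/10)\subset\{y:(y-z)\cdot u<\tau r\}$;
\item[(b)] the pairs $(x,s)\in B(z,r/20)\times(0,r/20)$ with $|u(x,s)-u|\ge\tau$ have $(\mu\times ds)$-measure less than $\tau r^2$.
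\end{enumerate}
\end{lemma}

We call such a ball \emph{full}, and $u$ a \emph{normal} for it.

\begin{proof}
Suppose that the lemma fails for balls $B(z_j,r_j)$ with $\sigma=1/j$, and blow up along them. Then $\mu_\infty(\overline{B(0,1)})\ge2$. After a rotation, the line of Lemma \ref{l:blow} is the real axis, and $\mu_\infty$ is length measure on $[-1,1]$. By \eqref{e:kinf}, after a reflection, the part $Y$ of $K_\infty\cap B(\frac12,\frac1{100})$ below the axis has positive area. We show that $u=e_2$ works for large $j$.

Suppose that $K_\infty$ meets the open upper half of $B(0,1/9)$. Then it contains a continuum $C$ there, with two distinct points $p_1,p_2$. For $y\in Y$, the real point equidistant from $y$ and $p_i$ is
$$s_i(y)=\frac{|y|^2-|p_i|^2}{2(y-p_i)\cdot e_1}\in(0,1).$$
At most one circle with real centre contains $p_1$ and $p_2$, so $s_1(y)\ne s_2(y)$ for almost every $y$. For $x$ between $s_1(y)$ and $s_2(y)$, the circle $S(x,|y-x|)$ separates $p_1$ from $p_2$, and so meets $C$. It also contains $y$ and two real points, so it has no free half circle. By Fubini's theorem these circles have positive $(\mu_\infty\times dr)$-measure, contrary to Lemma \ref{l:blow}. So the upper half of $B(0,1/9)$ is free, and (a) holds for large $j$.

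Now fix a real $x$ with $|x|\le1/20$. The radii $s\le1/20$ for which the lower half of $S(x,s)$ is free form a null set. Indeed, if $s$ were a density point of them, $K_\infty$ would have area density zero at $x+s$, contrary to \eqref{e:kinf}. By Lemma \ref{l:blow}, $\Pi$ is concentrated on $\{u=e_2\}$ over this range of $(x,s)$. Weak convergence gives (b) for large $j$.
\end{proof}

\begin{rem}\label{r:sign}
Let $\tau\ll\kappa$. Suppose that $B(z,r)$ is full, and that $L$ is a line through $z$ with $L\cap B(z,r)\subset U_{\tau r}(E)$. Since $E\subset K$, (a) shows that $u$ is within $C\tau$ of one of the two unit normals of $L$, with $C$ absolute.

Moreover, let $u'$ be a normal of a full ball whose centre and radius are within $\tau r$ of $z$ and $r$. Then $|u+u'|\gtrsim\kappa$. Indeed, $K\cap B(z,r/15)$ lies in a strip of width $C(\tau+|u+u'|)r$, while \eqref{e:kappa} holds at a point of $E$ near $z$. So the normal cannot reverse between nearby balls.
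\end{rem}

\begin{proof}[Proof of Main Lemma \ref{ml:1}(b) in the planar case]
When $E$ lies in a $C^1$ curve, \eqref{e:norm} gives $\mu=\HH^1|_E$. Let $x$ be a density point of $E$, and let $e$ be a unit normal to the curve at $x$. For each small $\tau$, all small balls $B(x,r)$ are full and satisfy the hypothesis of Remark \ref{r:sign} with the tangent line. Their normals are within $C\tau$ of $\pm e$, with a sign that does not depend on $r$. It does not depend on $\tau$ either, since a normal for one value of $\tau$ is a normal for larger values. Say the sign is $+$. Then $K\cap B(x,r)\subset\{y:(y-x)\cdot e\le o(r)\}$, so $x$ is an inner tangent point.
\end{proof}

\part*{Part II: From flatness to rectifiability}

\section{One-sided second differences of Lipschitz functions}

Let $A:\R^n\to\R$ be Lipschitz with compact support, and put
$$b(p,v)=A(p+v)+A(p-v)-2A(p).$$
For a dyadic cube $Q$, let $W_Q=\{(p,v):p\in Q,\ \ell(Q)\le|v|<2\ell(Q)\}$. Given $\tau_0\in(0,1)$, let $m_Q$ be the least $m\ge0$ such that
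$$|\{(p,v)\in W_Q:b(p,v)>m\,\ell(Q)\}|\le\tau_0|W_Q| .$$

\begin{lemma}\label{l:second}
If $\tau_0=\tau_0(n)$ is small enough, then $\|\nabla A\|_2^2\lesssim\sum_Qm_Q^2|Q|$.
\end{lemma}

\begin{proof}
Write $\|g\|^2=\iint g(p,v)^2|v|^{-n-2}\,dp\,dv$. By Plancherel's theorem, $\|b\|=c_n\|\nabla A\|_2$. Let $Tg(p,v)=g(p-v,v)+2g(p,v)+g(p+v,v)$. Then $Tb(p,v)=b(p,2v)$, so
$$Tb_-(p,v)\le Tb_+(p,v)+b_-(p,2v).$$
For $g\ge0$ we have $\sqrt6\,\|g\|\le\|Tg\|\le4\|g\|$, and the last term above has norm $2\|b_-\|$. Hence $(\sqrt6-2)\|b_-\|\le4\|b_+\|$, and so $\|\nabla A\|_2\lesssim\|b_+\|$.

H\"older's inequality on the exceptional part of each $W_Q$ gives
$$\|b_+\|^2\lesssim\sum_Qm_Q^2|Q|+\tau_0^{1-2/q}\sum_Q\frac{|Q|}{\ell(Q)^2}\Big(\frac1{|W_Q|}\int_{W_Q}|b|^q\Big)^{2/q}.$$
Subtracting an affine function from $A$ does not change $b$. So the last sum is $O(\|\nabla A\|_2^2)$ by \eqref{e:dor}, and it can be absorbed when $\tau_0$ is small.
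\end{proof}

We fix this $\tau_0$ from now on.

\section{Construction of an approximating graph}

Let $E$ be as in Main Lemma \ref{ml:2}. We use a constant $C_0\ge5$ and a small $\alpha>0$, both fixed in Section \ref{s:deep}, then a large $M$, and an arbitrary integer $N\ge1$.

By \eqref{e:norm} and Main Lemma \ref{ml:1}(a), some blow-up equals $\HH^n|_L$ in the unit ball, with $0\in L$. Blow-ups are closed under dilations and weak limits, so $\HH^n|_L$ is itself a blow-up. After a rotation, $\mu_j\to\HH^n|_{\R^n\times\{0\}}$ for some sequence. We work with its $j$-th term and drop the index from $\mu$, $E$, $\Omega$ and $K$.

The symbol $o(1)$ denotes a quantity that tends to $0$ as $j\to\infty$, with $C_0,\alpha,M$ fixed. It is uniform in $N$ and in all points and cubes. Implicit constants may depend on the original set $E$ and on $C_0$ and $\alpha$, but not on $M$, $N$ or $j$.

By Main Lemma \ref{ml:1}(a) and compactness, there is $\eta=o(1)$ with the following property. For every $z$ and every $r\le1$, some hyperplane $L$ satisfies
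\begin{equation}\label{e:adapt}
\mu(V)\le\HH^n\big(L\cap U_{\eta r}(V)\big)+\eta r^n\qquad\text{for all Borel }V\subset B(z,r/\eta).
\end{equation}
We call $L$ \emph{adapted} to $(z,r)$. All but $\eta r^n$ of the mass of $B(z,r/\eta)$ then lies in $U_{\eta r}(L)$.

Suppose that $L,L'$ are adapted to $(z,r),(z',r')$, where $r\approx r'$, $|z-z'|\lesssim r$ and $\mu(B(z,Cr))\gtrsim r^n$. Most of this mass is within $o(1)r$ of both planes. By \eqref{e:adapt}, a subset of $L\cap B(z,2Cr)$ of measure $\gtrsim r^n$ is then within $o(1)r$ of $L'$. Hence
\begin{equation}\label{e:close}
\text{$L$ and $L'$ are within $o(1)r$ of each other in $B(z,\Lambda r)$, for each fixed $\Lambda$.}
\end{equation}

\subsection{The stopping time}
We build a finite tree $\TT$ of dyadic subcubes of $Q_0=[0,1)^n$. Each $Q\in\TT$ has a point $z_Q\in\R^{n+1}$ above its centre, and an affine function $a_Q$ whose graph $L_Q$ is adapted to $(z_Q,\ell(Q))$. Put
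$$R_Q=\{(p,h):p\in Q,\ |h-a_Q(p)|\le\ell(Q)\}.$$
We start with $a_{Q_0}=0$ and $z_{Q_0}\in L_{Q_0}$, enlarging $\eta$ if necessary. A cube $Q\in\TT$ is \emph{stopped} if
\begin{itemize}
\item $\mu(R_Q)<(1-\alpha)|Q|$ (low density), or
\item $|\nabla a_Q|>\alpha$ (big angle), or
\item $\ell(Q)=2^{-N}$.
\end{itemize}
Let $\LD$ and $\BA$ be the unions of the cubes of the first and of the second kind.

If $Q$ is not stopped, we add each child $Q'$ to $\TT$, with $z_{Q'}\in L_Q$ and any adapted plane $L_{Q'}$. By \eqref{e:adapt}, the part of $R_Q$ above $Q\setminus Q'$ has mass at most $(1+\alpha^2)|Q\setminus Q'|$. So the part above $Q'$ has mass at least $\frac34|Q'|$, if $\alpha\le2^{-n-3}$. By \eqref{e:close}, $L_{Q'}$ is the graph of a function $a_{Q'}$ with $|a_{Q'}-a_Q|\le o(1)\ell(Q)$ on $Q$. Thus $R_{Q'}\subset R_Q$, and for large $j$ every $Q\in\TT$ satisfies
\begin{equation}\label{e:mass}
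|\nabla a_Q|\le\alpha+o(1),\qquad\tfrac12|Q|\le\mu(R_Q)\le(1+\alpha^2)|Q| .
\end{equation}
The stopped cubes partition $Q_0$. If $Q$ is not stopped, let $\Far(Q)$ be $R_Q$ minus the boxes of its children. Its points are at distance at least $\ell(Q)/3$ from $L_Q$, so $\mu(\Far(Q))\le\eta|Q|$.

\begin{lemma}\label{l:coh}
Fix $\Lambda\ge1$. If $Q,Q'\in\TT$ satisfy $\Lambda^{-1}\le\ell(Q')/\ell(Q)\le\Lambda$ and $\dist(Q,Q')\le\Lambda\ell(Q)$, then $|a_Q-a_{Q'}|\le o(1)\ell(Q)$ on $\Lambda Q$.
\end{lemma}

\begin{proof}
Suppose first that the cubes have the same size and that their closures meet. By \eqref{e:close} and \eqref{e:mass}, it suffices to show that $|z_Q-z_{Q'}|\le2\sqrt n\,\ell(Q)$. This follows by induction on the generation. The parents satisfy the same bound, so their planes are $o(1)\ell(Q)$-close by \eqref{e:close}. These planes have slope at most $\alpha$, and they contain $z_Q$ and $z_{Q'}$ respectively. In general, go up a bounded number of generations from $Q$ and from $Q'$, to cubes of the same size whose closures meet.
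\end{proof}

\subsection{The graph}
The function $D(p)=\min_{Q\in\TT}(\ell(Q)+\dist(p,Q))$ is positive and $1$-Lipschitz on $\R^n$. If $D(p)\le s\le1$, a minimizing cube is contained in a cube $Q(p,s)\in\TT$ with side length in $(s/2,s]$, and this cube is within distance $s$ of $p$. Put $a_p=a_{Q(p,D(p))}$ if $D(p)\le1$, and $a_p=0$ otherwise.

Take a Whitney partition of unity $\{\phi_i\}$ on $\R^n$. It is subordinate to balls $B(p_i,D(p_i)/10)$ with bounded overlap, and $|\nabla^k\phi_i|\lesssim D(p_i)^{-k}$ for $k\le2$. Define
$$A=\sum_i\phi_i\,a_{p_i},$$
and let $\Gamma$ be the graph of $A$.

\begin{lemma}\label{l:A}
For large $j$ the following hold.
\begin{enumerate}
\item[(a)] $A$ is supported in a fixed ball, $|\nabla A|\le2\alpha$, and $|\nabla^2A|\le o(1)/D$.
\item[(b)] For each fixed $\Lambda$ and all $Q\in\TT$, $|A-a_Q|\le o(1)\ell(Q)$ on $\Lambda Q$.
\item[(c)] $\dist((p,A(p)),E)\lesssim D(p)$ for all $p$.
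\end{enumerate}
\end{lemma}

\begin{proof}
We have $A=0$ where $D>2$. If $p\in\supp\phi_i$, Lemma \ref{l:coh} gives $|a_{p_i}-a_p|\le o(1)D(p)$ on $B(p,D(p))$. So $|\nabla^k(A-a_p)(p)|\le o(1)D(p)^{1-k}$ for $k\le2$, which proves (a).

For (b), let $p\in\Lambda Q$, so that $D(p)\lesssim_\Lambda\ell(Q)$. Apply Lemma \ref{l:coh} along the ancestors of $Q(p,D(p))$, up to a size comparable to $\ell(Q)$, and sum the geometric series. If $D(p)>1$, compare $Q$ with $Q_0$ instead. Part (c) holds because every box $R_Q$ meets $E$.
\end{proof}

\subsection{Deep cubes}
Call a dyadic cube $Q$ \emph{deep} if $D\le\ell(Q)/M$ on $C_0Q$, and put
$$d_Q=\frac1{|Q|}\int_{C_0Q}\frac{D(p)}{\ell(Q)}\,dp .$$
Let $Q$ be deep, with $M$ large. Each dyadic cube of the same size with centre in $C_0Q$ strictly contains a cube of $\TT$. So $\ell(Q)<1$, and all these cubes belong to $\TT$ and are not stopped. Also $d_Q\lesssim1/M$.

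\begin{lemma}\label{l:pack}
For large $M$,
$$\sum_{Q\text{ deep}}d_Q|Q|\lesssim\frac1M,\qquad\sum_{Q\text{ not deep}}m_Q^2|Q|=o(1),\qquad\sum_{Q\text{ not deep}}\mu(\Far(Q))=o(1).$$
The last sum is over cubes of $\TT$ that are not stopped.
\end{lemma}

\begin{proof}
The first sum is at most a constant times $\int_{C_0Q_0}\sum_{2^k\ge MD(p)}2^{-k}D(p)\,dp\lesssim1/M$.

Let $\mathcal S$ consist of the cubes with $\ell(Q)\le1$ and $\ell(Q)/M<\sup_{C_0Q}D\le M\ell(Q)$. Near each of them there is a ball of radius $\ell(Q)/(2M)$ on which $D\approx_M\ell(Q)$. These balls have bounded overlap and lie in a bounded set, with bounds depending on $M$. So $\sum_{\mathcal S}|Q|\le C(M)$. The family $\mathcal S$ contains every cube of $\TT$ that is not deep, which proves the third estimate. Each $Q\in\mathcal S$ is close to a cube of $\TT$ of comparable size, so $m_Q=o(1)$ by Lemma \ref{l:A}(b).

Suppose that $\ell(Q)\le1$ and $\sup_{C_0Q}D>M\ell(Q)$. Then $D$ is comparable to a constant on $C_0Q$, and Lemma \ref{l:A}(a) gives $m_Q\le o(1)\ell(Q)/D(p)$ for $p\in Q$. Only cubes in a fixed ball contribute, and a geometric series shows that their total is $o(1)$.

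Finally, $A$ has bounded support, so $m_Q=0$ for all but a bounded number of cubes with $\ell(Q)>1$. For those, $\ell(Q)\lesssim1$ and $m_Q\le4\|A\|_\infty=o(1)$.
\end{proof}

\section{Estimates on deep cubes}\label{s:deep}

For $Q\in\TT$ put
$$e_Q=\frac1{|Q|}\int_{R_Q}\int_{\ell(Q)/2}^{4\ell(Q)}\delta(x,r)^2\,\frac{dr}r\,d\mu(x).$$
The boxes of one generation are disjoint subsets of $R_{Q_0}$, so \eqref{e:unif} gives
\begin{equation}\label{e:eQ}
\sum_{Q\in\TT}e_Q|Q|=o(1).
\end{equation}

\begin{lemma}\label{l:deep}
One can fix $C_0$, and then any small enough $\alpha$, so that for large $M$ and $j$ every deep cube satisfies
$$\mu(\Far(Q))\lesssim d_Q|Q|\qquad\text{and}\qquad m_Q^2\lesssim d_Q+e_Q .$$
\end{lemma}

In both cases we rescale so that $\ell(Q)=1$, and we compare $\Gamma$ with $E$ through a random choice. Pick $(p,v)$ uniformly in $W_Q$, and let $P$ be the stopped cube containing $p$. Then pick $x\in R_P\cap E$ according to the normalized measure $\mu|_{R_P}$. By \eqref{e:mass}, the law of $x$ is at most $2\mu|_{R_Q}$. Put $\xi=|x-(p,A(p))|$. By Lemma \ref{l:A}(b), $\xi\lesssim\ell(P)$. Since $D\ge\dist(\cdot,\partial P)$ on $P$, we get
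\begin{equation}\label{e:xi}
\xi\lesssim1/M,\qquad\mathbb E\,\xi\lesssim d_Q .
\end{equation}

\subsection{The Borel case}
Take $C_0=5$ and $\alpha\le1/100$. Let $Q'\in\TT$, and fix $\Lambda$. By Lemma \ref{l:borel}, \eqref{e:mass} and compactness, $E\cap B(z_{Q'},\Lambda\ell(Q'))$ lies within $o(1)\ell(Q')$ of $L_{Q'}$. In particular $\mu(\Far(Q))=0$. Likewise, in that ball $K$ agrees with one side of $L_{Q'}$ up to volume $o(1)\ell(Q')^{n+1}$. The side is the same for a cube and its children, so after a reflection it is always the lower one. By Lemma \ref{l:A}(b), whenever $D(p')\le s\le1$,
\begin{equation}\label{e:fill}
\big|\{y\in B((p',A(p')),s):y\text{ is below }\Gamma\}\setminus K\big|\le o(1)s^{n+1}.
\end{equation}

Fix $p$ and $x$, and write $b(v)=b(p,v)$. Note that $|b(v)|\le8\alpha$ for $|v|<2$. Let
$$V=\big\{v:1\le|v|<2,\ b(v)\ge100\,(\xi+D(p+v)+D(p-v))\big\}.$$
For $v\in V$, let $B_v$ be the ball with centre $(p+v,A(p+v)-b(v)/2)$ and radius $b(v)/10$. The reflected ball $2x-B_v$ has its centre within $2\xi$ of $(p-v,A(p-v)-b(v)/2)$. So both balls lie below $\Gamma$. By \eqref{e:fill}, at least half of $B_v$ lies in $K\cap(2x-K)$.

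By the Vitali covering lemma, there are disjoint balls $B(v_i,b(v_i))\subset\R^n$ with $v_i\in V$, such that each $v\in V$ lies in some $B(v_i,5b(v_i))$ with $b(v)\le2b(v_i)$. The balls $B_{v_i}$ are disjoint and lie in $\{\frac12<|y-x|<4\}$. A hemisphere contains one point of almost every antipodal pair, so $\HH^n(S(x,r)\cap K\cap(2x-K))\le2r^n\delta(x,r)$. Therefore
$$\int_Vb(v)\,dv\lesssim\sum_i|B_{v_i}|\lesssim\int_{1/2}^4\delta(x,r)\,dr .$$
Now average over $p$ and $x$, and use \eqref{e:xi} for the vectors outside $V$. This gives $\int_{W_Q}b_+\lesssim d_Q+e_Q^{1/2}$. By Chebyshev's inequality, $m_Q^2\lesssim d_Q^2+e_Q\lesssim d_Q+e_Q$. \qed

\subsection{The planar case}
Put $R=100/\kappa$ and $C_0=100R$. Let $\tau$ be small in terms of $\kappa$ and $\tau_0$, and let $\sigma$ be given by Lemma \ref{l:side}. Take $\alpha\ll\min(\tau,\sigma)$.

\smallskip
\emph{The side of $K$.} Let $Q'\in\TT$ not be stopped. Consider the balls $B(z,r)$ with $z\in L_{Q'}$ and $r\ge\ell(Q')/10$ whose horizontal projection lies in $Q'$. If $Q'$ is deep, consider also those with $z\in L_{Q'}$ above its centre and $\ell(Q')/10\le r\le20R\,\ell(Q')$.

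The projection of each such ball is covered by cubes of $\TT$ of side $\ell(Q')$ that are not stopped. Their boxes have mass at least $1-\alpha$ times their length. On the other hand, \eqref{e:adapt} and Lemma \ref{l:coh} bound the mass above any interval by $1+\alpha^2$ times its length, plus $o(1)r$. So above each subinterval $I$ of the projection there is mass at least $|I|-C\alpha r$ within $o(1)r$ of $L_{Q'}$, with $C$ absolute. Hence the ball is full and satisfies the hypothesis of Remark \ref{r:sign}. Its normal is within $C\tau$ of $\pm e_2$.

Any two of these balls are joined by a chain of such balls with small steps. To pass from a cube to a child $Q''$ that is not stopped, use the balls of radius $\ell(Q'')/4$ above the centre of $Q''$. By Remark \ref{r:sign} the sign is always the same, and after a reflection it is $+$.

Return to the deep cube $Q$ with $\ell(Q)=1$, and let $z\in L_Q$ lie above its centre. By \emph{height} we mean signed distance to $L_Q$. Lemma \ref{l:side} for $B(z,20R)$ gives, when $\tau$ is small,
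\begin{gather}
\text{every point of $K\cap B(z,2R)$ has height at most }1/10,\label{e:below}\\
(\mu\times dr)\big\{(x,r)\in R_Q\times(0,4):|u(x,r)-e_2|>1/10\big\}\le400R^2\tau.\label{e:up}
\end{gather}
For large $j$ the set $K$ is $1$-thick. We apply Lemma \ref{l:slip}(a) to $\nu=\mu|_{R_Q}$ and $\Gamma_Q=\Gamma\cap B(z,2R)$. By Lemma \ref{l:A}(c) and Chebyshev's inequality, for every $x$ and every $d>0$,
\begin{equation}\label{e:holes}
\big|\{|y-x|:y\in\Gamma_Q,\ \dist(y,K)>d\}\big|\lesssim d_Q/d .
\end{equation}

\smallskip
\emph{The far points.} Let $x\in E\cap\Far(Q)$. By \eqref{e:below}, its height lies in $[-1,-1/3]$. By \eqref{e:kappa}, \eqref{e:below} and the choice of $R$, the part of $K\cap B(x,R)\setminus B(x,10)$ with height at most $-4$ has area at least $\kappa R^2/2$. The radii $r\in[10,R]$ of circles about $x$ that meet this part have measure at least $\kappa R/(4\pi)>3$.

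Take $\rho=1/100$ and $d=Cd_Q$, with $C$ so large that the set in \eqref{e:holes} has measure at most $1$. Then $d\le\rho$ for large $M$. Each of the circles above meets $\Gamma_Q$ on both sides of $x$, at points $y,y'$ of height $o(1)$. Suppose that it meets $K$ within $4\rho$ of both. It then contains two points of $K$, one on each side of $x$, that are higher than $x$ by an amount in $[1/4,2]$. It contains a third that is lower than $x$ by at least $3$. Each of the three arcs between these points has angle at most $\pi-1/(2r)$, so $\delta(x,r)\ge1/(2R)$. By \eqref{e:unif}, this happens only for a set of radii of measure $o(1)$.

So for a set of radii of measure more than $1$, one of the pairs $(x,y)$ and $(x,y')$ slips. Lemma \ref{l:slip}(a) gives $\mu(\Far(Q))\lesssim d_Q$.

\smallskip
\emph{The second differences.} Choose $(p,v,x)$ at random as above. Since $b$ is even in $v$, we may take $v\in[1,2)$. Let $y=(p+v,A(p+v))$ and $r=|y-x|$. By \eqref{e:xi}, we have $r\in[\frac12,4]$ and $dr/dv\ge\frac12$. So the law of $(x,r)$ is at most $4\,\mu|_{R_Q}\times dr$. The circle $S(x,r)$ meets $\Gamma$ at $y$ and at one other point $y'$.

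Take $d=C_1d_Q$ and $\rho=C_2\sqrt d$. We claim that, for suitable constants $C_1,C_2,C_3$ and large $M$, each of the following fails with probability at most $\tau_0/4$:
\begin{enumerate}
\item $\xi\le d$;
\item $S(x,r)$ meets $K$ within $4\rho$ of $y$ and within $4\rho$ of $y'$;
\item $|u(x,r)-e_2|\le1/10$;
\item $\delta(x,r)^2\le C_3e_Q$.
\end{enumerate}
For (1) and (4) this is Chebyshev's inequality. For (3) it is \eqref{e:up} and the choice of $\tau$. For (2), first choose $C_1$ so that the set in \eqref{e:holes} is small. Then apply Lemma \ref{l:slip}(a) with $t\ll\tau_0$, and choose $C_2$ large. Since $d_Q\lesssim1/M$, we have $d\le\rho\le1/100$ for large $M$.

Suppose that all four hold. We show that
\begin{equation}\label{e:bdelta}
b:=b(p,v)\lesssim\delta(x,r)+\rho .
\end{equation}
We may assume that $b>4d$ and $\delta(x,r)<1$. The function $\zeta\mapsto A(\zeta_1)-\zeta_2$ is $2$-Lipschitz and vanishes at $y'$. By (1), its value at the antipode $2x-y$ is at least $b-4d$. So this antipode lies below $\Gamma$, at distance at least $(b-4d)/2$ from $y'$. The arc of $S(x,r)$ above $\Gamma$ therefore has angle at most $\pi-(b-4d)/(2r)$. By (3), the longest free arc contains $x+re_2$. It thus lies between the two points of $K$ given by (2), and
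$$\theta(x,r)\le\pi-\frac{b-4d}{2r}+C\rho .$$
This proves \eqref{e:bdelta}. Hence $b\lesssim e_Q^{1/2}+d_Q^{1/2}$ outside a subset of $W_Q$ of relative measure $\tau_0$. That is, $m_Q^2\lesssim e_Q+d_Q$. \qed

\section{Small measure of $\LD$ and $\BA$}

\begin{proof}[Proof of Main Lemma \ref{ml:2}]
By Lemmas \ref{l:second}, \ref{l:pack} and \ref{l:deep}, together with \eqref{e:eQ},
$$\|\nabla A\|_2^2+\sum_Q\mu(\Far(Q))\lesssim\frac1M+o(1).$$
If $P$ is stopped for big angle, Lemma \ref{l:A}(b) and the divergence theorem show that the mean of $\nabla A$ on $P$ has length at least $\alpha/2$. Hence $|\BA|\le4\alpha^{-2}\|\nabla A\|_2^2$.

The box $R_{Q_0}$ is the disjoint union of the sets $\Far(Q)$ and the boxes of the stopped cubes. By \eqref{e:mass},
$$1-o(1)\le\mu(R_{Q_0})\le1+\alpha^2-\alpha|\LD|+\sum_Q\mu(\Far(Q)).$$
So $|\LD|+|\BA|\le\alpha+C/M+o(1)$. Fix $M$, and then $j$, so that this is at most $1/2$ for every $N$.

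The stopped cubes of side $2^{-N}$ then have total volume at least $1/2$. By \eqref{e:mass} and Lemma \ref{l:A}(b), the $2^{1-N}$-neighbourhood of $\Gamma$ has mass at least $1/4$. The functions $A$ for different $N$ are $2\alpha$-Lipschitz and supported in a fixed ball, so a subsequence converges uniformly as $N\to\infty$. The graph of the limit has $\mu$-measure at least $1/4$.
\end{proof}

\part*{Part III: Sharpness}

\section{Proof of Theorem \ref{t:example}}

In the example, a nearly free half circle is available at every scale, but it may lie above the centre at one scale and below it at the next.

\subsection{Two Cantor sets}
Let $g_k=10^{-k-1}$ and $\mathcal I_0=\{[0,1]\}$. From each $I\in\mathcal I_k$ remove three intervals of length $g_k$, one at each end and one in the middle. The two closed intervals that remain are its children in $\mathcal I_{k+1}$. The total length removed is $3/8$. So the limit set $F_1$ has positive length, and $|I|\ge2^{-k-1}$ for $I\in\mathcal I_k$. We have
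$$\int_{F_1}\int_{[0,1]\setminus F_1}\frac{ds\,dt}{|s-t|}\lesssim\sum_k2^kg_k\log\frac1{g_k}<\infty .$$
Hence, for all $t$ in a subset $F_1'\subset F_1$ of full measure,
\begin{equation}\label{e:gaps}
\int_{[t-1,t+1]\setminus F_1}\frac{ds}{|s-t|}<\infty .
\end{equation}

Let $h_0=1$. Inductively choose $0<s_k\le\min(h_k/10,\,g_{k+1})$, as small as required below, and put $h_{k+1}=s_k/(10(k+1))$. Let $\mathcal J_0=\{[0,1]\}$. The children of $J\in\mathcal J_k$ are the two closed subintervals of length $h_{k+1}$ at its ends. Let $F_2$ be the limit set. For $J\in\mathcal J_k$, let $J^*$ be the closed interval obtained by removing length $s_k$ from each end of $J$.

Put $G=F_1'\times F_2$. It contains uncountably many disjoint sets of positive length, so its length is not $\sigma$-finite.

\subsection{The domain}
For $(I,J)\in\mathcal I_k\times\mathcal J_k$, let $P(I,J)$ be the slab $I\times J^*$ together with four stems, one for each pair of children $I'=[a',b']$ and $J'$. The stem is the product of $[a',a'+g_{k+1}/2]$ with the closed interval between $J^*$ and $(J')^*$. Extend the slab of generation $0$ to the left as far as the line $\{x_1=-1\}$.

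Each $P(I,J)$ is a closed polygonal disc. It meets each of its four children $P(I',J')$ in a boundary segment, and there are no other intersections among the pieces. For $k\ge1$, the piece $P(I,J)$ and all its descendants lie in $I\times J$, whose diameter tends to $0$ with $k$. Let
$$K_0=(F_1\times F_2)\cup\bigcup P(I,J).$$
This is a closed topological disc. To see it, cut the closed unit disc by disjoint chords into pieces arranged in the same tree, so that the parts beyond the chords of generation $k$ have diameters tending to $0$. Choose homeomorphisms between corresponding pieces, inductively, so that they agree on the chords. They extend by continuity to a homeomorphism of the disc onto $K_0$.

The set $K_0$ meets the boundary of the square $(-1,2)^2$ in one segment. So $\Omega=(-1,2)^2\setminus K_0$ is a Jordan domain.

\subsection{The estimates}
Let $x\in G$ and $k\ge1$, and let $I\times J$ be the rectangle of generation $k$ that contains $x$. The pieces of generation $m$ are at distance at least $s_m/2$ from $F_1\times F_2$. The other intervals of $\mathcal J_k$ are at distance at least $s_{k-1}/2$ from $x_2$. So
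$$B(x,s_{k-1}/2)\setminus\Omega\subset\R\times J .$$
Since $x_2$ is within $h_{k+1}$ of an endpoint of $J$, we get $\theta(x,r)\ge\pi-\pi h_{k+1}/r$ for $s_k/2\le r<s_{k-1}/2$. In particular $x\in\partial\Omega$, and
$$\int_0^{s_0/2}\delta(x,r)^2\,\frac{dr}r\lesssim\sum_{k\ge1}\Big(\frac{h_{k+1}}{s_k}\Big)^2<\infty .$$
On the other hand, if $x_1\pm r\in F_1$, then the antipodal points $x\pm re_1$ lie in $K_0$, so $\theta(x,r)\le\pi$. By \eqref{e:gaps}, the remaining radii in $(0,1)$ have finite $dr/r$-measure. This proves \eqref{e:one}.

Finally, let $4s_k\le r<4s_{k-1}$. The slab $I\times J^*$ is within distance $s_k$ of $x$. Its width is at least $s_{k-1}$, and its height is at least $h_k/2=s_{k-1}/(20k)$. So $|B(x,r)\setminus\Omega|\ge cr^2/k$, with $c$ absolute. It remains to choose each $s_{k-1}$ so small that $\kappa(r)\le c/k$ for all $r\le4s_{k-1}$. \qed

\end{document}
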